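\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\lh}{\Delta_{\mathbb{H}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for KPP fronts in the hyperbolic space]{A short proof of traveling-wave behavior for Fisher-KPP equations in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez, Gonz\'alvez and Quir\'os proved that spreading solutions of the Fisher-KPP equation in the hyperbolic space with elliptic, hyperbolic or parabolic symmetry approach a single translate of the minimal Euclidean wave, in a frame with a logarithmic delay. We give a short proof of their theorem under the same hypotheses. One explicit supersolution shows that, on the line moving with the spreading speed, the solution is integrable in time. Duhamel's formula ahead of this line then yields both the logarithmic correction and the limiting shift. The proof needs no self-similar variables, spectral theory or compactness argument, and it does not assume the Euclidean convergence theorem.
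\end{abstract}

\keywords{Hyperbolic space; Fisher-KPP problem; traveling waves; Bramson correction; Duhamel's formula}
\subjclass[2020]{35K57, 35C07, 35B40, 58J35}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}

This paper gives an elementary proof of convergence to a traveling wave for symmetric solutions of
\begin{equation}\label{KPP}\tag{KPP}
u_t=\lh u+f(u)\quad\text{in }\Hd\times\R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\Hd,
\end{equation}
where $d\ge2$ and $u_0:\Hd\to[0,1]$ is measurable. The assumptions on the reaction are those of the convergence theorem in~\cite{GGQ}, whose labels we keep:
\begin{align}
\label{H1}\tag{$\textup{H}_f1$}
&f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(1)<0<f'(0),\quad f>0\ \text{ in }(0,1),\\
\label{H2}\tag{$\textup{H}_f2^*$}
&f'\le f'(0)\ \text{ in }[0,1].
\end{align}
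We write
\[
\lambda_0:=\sqrt{f'(0)},\qquad c_0:=2\lambda_0,\qquad c_*:=c_0-(d-1),\qquad \lambda_1:=\frac{(d-1)^2}{4}.
\]
Thus $c_*>0$ exactly when $f'(0)>\lambda_1$.

\medskip

\noindent{\bf The KPP problem in $\R^d$.}
The equation $u_t=u_{xx}+f(u)$ goes back to Fisher~\cite{Fisher} and to Kolmogorov, Petrovsky and Piskunov~\cite{KPP}. Its slowest traveling wave has speed $c_0$, and a profile $\Phi=\Phi_{c_0}$ determined by
\begin{equation}\label{eq:wave}
\Phi''+c_0\Phi'+f(\Phi)=0,\quad \Phi'<0,\qquad \Phi(-\infty)=1,\quad\Phi(0)=\tfrac12,\quad\Phi(+\infty)=0.
\end{equation}
It is a classical fact about this ODE (see~\cite{AW,Uchiyama}) that, for some $A>0$,
\begin{equation}\label{eq:tail}
e^{\lambda_0s}\Phi(s)=As+O(1)\quad\text{as }s\to+\infty.
\end{equation}
Bramson~\cite{Bramson78,Bramson83} showed by probabilistic methods that solutions whose data vanish on a right half-line approach this profile, centered at $c_0t-\frac3{c_0}\log t$ plus a constant. PDE proofs are due to Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR}, up to a bounded shift, and to Nolen, Roquejoffre and Ryzhik~\cite{NRR}, who built on~\cite{HNRR} to obtain the constant. Roquejoffre, Rossi and Roussier-Michon~\cite{RRR} extended the method to compactly supported data in $\R^d$.

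\medskip

\noindent{\bf The KPP problem in $\Hd$.}
Matano, Punzo and Tesei~\cite{MPT} proved that nontrivial compactly supported data die out if $f'(0)<\lambda_1$ and spread with speed $c_*$ if $f'(0)>\lambda_1$. The sharp behavior in the second case was found by Gonz\'alez, Gonz\'alvez and Quir\'os~\cite{GGQ} for data that depend on only one of three coordinates: the distance $\rho_{\mathfrak e}$ to a point, the signed distance $\rho_{\mathfrak h}$ to a totally geodesic hyperplane, or the horospherical coordinate $\rho_{\mathfrak p}$, which equals $-\log x_d$ in the half-space model. Hu~\cite{Hu} has since located the fronts for periodic reactions, up to a bounded error.

\medskip

\noindent{\bf Objectives.}
Our purpose is to give a simpler proof of the main result of~\cite{GGQ}.

\begin{theorem}[Theorem 1.3 in~\cite{GGQ}]\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and $f'(0)>\lambda_1$, and fix $i\in\{\mathfrak e,\mathfrak h,\mathfrak p\}$. Suppose that $u_0:\Hd\to[0,1]$ depends only on $\rho_i$, is not zero almost everywhere, and vanishes in $\{\rho_i\ge\rho_*\}$ for some $\rho_*$. Then, for some $\beta\in\R$, the solution of~\eqref{KPP} satisfies
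\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{\{x\in\Hd:\,\rho_i(x)\ge0\}}\Big|u(x,t)-\Phi\Big(\rho_i(x)-\big(c_*t-\tfrac3{c_0}\log t+\beta\big)\Big)\Big|=0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:rate}
The proof also gives a rate. For any $L>0$ and $\gamma<1/3$, the difference in~\eqref{eq:main} is $O(t^{-\gamma})$, uniformly in $\{\rho_i\ge c_*t-\frac3{c_0}\log t-L\}$. Finer expansions are known on the Euclidean line~\cite{NRR2}.
\end{remark}

The main difficulty is to show that the exponential tail of the solution has a limiting amplitude, which is what selects $\beta$. In~\cite{GGQ}, following~\cite{NRR,RRR}, this is done in self-similar variables. It takes sharp sub- and supersolutions, derivative bounds, a compactness argument, and a spectral stability lemma showing that all subsequences have the same limit.

We replace these steps by one observation: the line $\rho_i=c_*t$ is already ahead of the front, and even a crude upper bound shows that $u$ is integrable in time along it. To the right of this line we can therefore write Duhamel's formula for the solution itself, keeping its unknown boundary values as a source. The limiting amplitude is then an absolutely convergent integral. Besides~\eqref{eq:wave}--\eqref{eq:tail} and well-posedness, we use only the maximum principle and the heat kernel of a half-line. Neither Bramson's theorem nor the spreading results of~\cite{MPT} are needed.

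Several ingredients come from earlier work. The link with the Dirichlet heat equation is from~\cite{HNRR}, as is the fact that the nonlinearity is a time-integrable perturbation ahead of the undelayed wave, which is used there to build a subsolution. The matching in Proposition~\ref{prop:match} is a variant of the cosine barrier argument of~\cite[Section~4]{NRR}. The first moment of the tail plays a central role in~\cite{NRR}, and its limit is familiar from branching Brownian motion; see~\cite{Bramson83,ABK}. Barrier constructions that avoid self-similar variables appear in~\cite{Roquejoffre} and in~\cite[Section~2]{BFRZ}; the latter locates the front up to $O(1)$, and uses a translation in time like ours. Supersolutions related to the one in Lemma~\ref{lem:upper} are used in~\cite{AGX}.

\medskip

\noindent{\bf Organization of the paper.}
Sections~\ref{sec:geometry} and~\ref{sec:prelim} list the standard facts that we need. Section~\ref{sec:strategy} turns the problem into a perturbed heat equation and outlines the argument, which is carried out in Section~\ref{sec:details}.

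%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric background}\label{sec:geometry}

For functions of $\rho=\rho_i$ alone,
\[
\lh u=u_{\rho\rho}+(d-1)\frac{\psi'}{\psi}u_\rho,
\]
where $\psi=\sinh\rho$, $\cosh\rho$, $e^\rho$ for $i=\mathfrak e,\mathfrak h,\mathfrak p$; see~\cite[Section~2]{GGQ}. These three functions are multiples of $e^\rho(1-\sigma e^{-2\rho})$, with $\sigma=1,-1,0$, respectively. Put
\[
J(\rho):=(1-\sigma e^{-2\rho})^{(d-1)/2},\qquad\rho\ge1.
\]
Then $(d-1)\psi'/\psi=d-1+2J'/J$, which gives the classical Liouville transformation
\begin{equation}\label{eq:Liouville}
J\lh u=(Ju)_{\rho\rho}+(d-1)(Ju)_\rho-\big(J''+(d-1)J'\big)u.
\end{equation}
Moreover,
\begin{equation}\label{eq:J}
C^{-1}\le J\le C,\qquad |J-1|+|J'|+|J''|\le Ce^{-2\rho}\qquad\text{for }\rho\ge1.
\end{equation}
Here and below, $C$ is a positive constant, independent of the space and time variables, that may change from line to line.

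%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic preliminaries}\label{sec:prelim}

\noindent{\bf Solutions and comparison.}
Problem~\eqref{KPP} has a unique bounded solution, classical for $t>0$. It depends monotonically on $u_0$ and inherits its symmetries; see~\cite[Section~3]{GGQ}. Since $0\le f(u)\le f'(0)u$,
\[
e^{t\lh}u_0\le u(\cdot,t)\le\min\big\{1,e^{f'(0)t}e^{t\lh}u_0\big\}.
\]
In the setting of Theorem~\ref{thm:main} we may thus write $u=u(\rho,t)$. This function is positive for $t>0$, and takes the initial value $0$ continuously in $\{\rho>\rho_*\}$.

We use the usual maximum principle in domains with moving boundaries. In unbounded domains we apply it only to functions that grow at most exponentially in space, for which it remains valid; see~\cite[Chapter~3]{PW}.

\medskip

\noindent{\bf The reaction and the wave.}
Extend $f$ by $f(s)=f'(1)(s-1)$ for $s>1$, and let $g(s):=\lambda_0^2s-f(s)$. By \eqref{H1} and \eqref{H2},
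\begin{equation}\label{eq:g}
0\le g'(s)\le C,\qquad 0\le g(s)\le Cs^2\qquad\text{for }s\ge0.
\end{equation}
Equation~\eqref{eq:wave} reads $(e^{\lambda_0s}\Phi)''=e^{\lambda_0s}g(\Phi)$. Hence $e^{\lambda_0s}\Phi$ is convex and, since it vanishes at $-\infty$, nondecreasing. As $\Phi'<0$, this means that
\begin{equation}\label{eq:slope}
|\Phi'|\le\lambda_0\Phi.
\end{equation}

\medskip

\noindent{\bf Heat kernel of the half-line.}
For $y,\xi,\tau>0$, consider the Dirichlet heat kernel $G$ and its quotient by $\xi$,
\[
G(y,\xi,\tau):=\frac{e^{-\frac{(y-\xi)^2}{4\tau}}-e^{-\frac{(y+\xi)^2}{4\tau}}}{\sqrt{4\pi\tau}},\qquad K(y,\xi,\tau):=\frac{G(y,\xi,\tau)}{\xi}>0.
\]
The continuous extension of $K$ to $\xi=0$ is the Poisson kernel $G_\xi(y,0,\tau)$. Let $v$ be continuous in $\{y\ge0,\ t\ge t_0\}$, with at most linear growth in $y$ and $v(\cdot,t_0)=0$, and let it solve $v_t-v_{yy}=S$ in the interior, with $S$ bounded. Duhamel's formula (see, for instance,~\cite{Cannon}) can then be written as
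\begin{equation}\label{eq:Duhamel}
v(y,t)=\int_{t_0}^t\!\int_{[0,\infty)}K(y,\xi,t-s)\,\mu_s({\rm d}\xi)\dd s,\qquad \mu_s:=v(0,s)\,\delta_0+\xi S(\xi,s)\dd\xi.
\end{equation}
The standard identities $\int_0^\infty yG\dd y=\xi$ and $\int_0^\infty G\dd\tau=\min\{y,\xi\}$, or a direct computation if $\xi=0$, give
\begin{equation}\label{eq:K1}
\int_0^\infty yK(y,\xi,\tau)\dd y=1,\qquad\int_0^\infty K(y,\xi,\tau)\dd\tau\le1.
\end{equation}
By the mean value theorem, $K=(4\pi)^{-1/2}y\tau^{-3/2}e^{-\omega}$ for some $\omega\in[0,(y+\xi)^2/(4\tau)]$. Therefore
\begin{equation}\label{eq:K2}
\Big|K(y,\xi,t-s)-\frac{y}{\sqrt{4\pi}\,t^{3/2}}\Big|\le Cy\,\frac{s+y^2+\xi^2}{t^{5/2}}\qquad\text{for }0\le s\le t/2.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traveling-wave behavior: Strategy of the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Fix
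\[
\eps\in(0,\tfrac19),\qquad p:=\tfrac32-3\eps\in(1,\tfrac32).
\]

\noindent\underline{1. Moving coordinates.}
We translate time so that the datum $u_0$ is taken at a large time $t_0>1$. This only changes the position of the frame in~\eqref{eq:main} by a constant plus $O(1/t)$. Since $\Phi$ is Lipschitz, it suffices to treat the translated solution, which we still call $u$. For $\rho\ge1$, set
\[
y:=\rho-c_*t,\qquad U(y,t):=J(\rho)u(\rho,t),\qquad v(y,t):=e^{\lambda_0y}U(y,t).
\]
By~\eqref{eq:Liouville}, $U_t=U_{yy}+c_0U_y+f(U)+rU$, where
\[
r:=\frac{Jf(u)-f(Ju)}{Ju}-\frac{J''+(d-1)J'}{J}.
\]
Equivalently,
\begin{equation}\label{eq:v}
v_t-v_{yy}+e^{\lambda_0y}g(U)=rv.
\end{equation}
Since $f$ is Lipschitz and $f(0)=0$, \eqref{eq:J} gives $|r|\le Ce^{-2\rho}$, with $C$ independent of $t_0$.

\medskip

\noindent\underline{2. The domain.}
We study~\eqref{eq:v} in a region that begins slightly behind the expected front,
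\[
\Omega:=\{(y,t):\ t\ge t_0,\ z\ge1\},\qquad z:=y+\tfrac4{c_0}\log t.
\]
Recall that $c_*>0$, and note that $\rho=z+c_*t-\frac4{c_0}\log t$. Hence, if $t_0$ is large, $\Omega$ contains $\{y\ge0,\ t\ge t_0\}$, and in $\Omega$ we have $\rho\ge c_*t/2>\max\{1,\rho_*\}$ and
\begin{equation}\label{eq:basic}
v(\cdot,t_0)=0,\qquad 0\le v\le Ce^{\lambda_0y}=Ct^{-2}e^{\lambda_0z},\qquad |r|\le t^{-2}e^{-z}.
\end{equation}
We fix such a $t_0$, requiring also that $\eps t_0/2\ge1+1/(\eps\lambda_0^2)$. Later constants may depend on $\eps$ and $t_0$. Time derivatives in $\Omega$ are always taken at fixed $y$.

\medskip

\noindent\underline{3. Plan.}
We first bound $v$ from above, allowing ourselves to lose a small power of $t$ (Lemma~\ref{lem:upper}). This is enough to make all the sources in~\eqref{eq:Duhamel} of size $O(s^{-p})$. Since $p>1$, the solution then behaves like the kernel: $v\approx\alpha yt^{-3/2}$ for some $\alpha>0$ (Proposition~\ref{prop:edge}). By~\eqref{eq:tail}, this is the tail of a wave delayed by $\frac3{c_0}\log t$. The maximum principle carries the agreement with this wave back to the front (Proposition~\ref{prop:match}). Behind the front, comparison with an ODE suffices.

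%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traveling-wave behavior: Details of the proof of Theorem~\ref{thm:main}}\label{sec:details}

\subsection{A supersolution}

\begin{lemma}\label{lem:upper}
We have $v\le Czt^{-\frac32+2\eps}$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\theta:=1-\eps$ and $W:=zt^{-\frac32+2\eps}e^{-\theta z^2/(4t)}$. Since $z_t=2/(\lambda_0t)$,
\[
\frac{W_t-W_{yy}}{W}=\frac{\eps}{2t}+\frac{2}{\lambda_0tz}+\frac{\theta}{t^2}\Big(\frac{\eps z^2}{4}-\frac z{\lambda_0}\Big)\ge\frac\eps{2t}-\frac1{\eps\lambda_0^2t^2}\ge\frac1{t^2}\quad\text{in }\Omega.
\]
On the other hand, $v_t-v_{yy}\le t^{-2}v$ by~\eqref{eq:v} and~\eqref{eq:basic}, because $g\ge0$. Moreover, $v=0$ at $t=t_0$, and $v\le Ct^{-2}\le CW$ at $z=1$. The maximum principle gives $v\le CW$ in $\Omega$.
\end{proof}

\subsection{The leading edge}

The next result is the core of the proof.

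\begin{proposition}\label{prop:edge}
There is $\alpha>0$ such that
\[
|v(y,t)-\alpha yt^{-3/2}|\le Ct^{-p}\qquad\text{for }0<y\le t^{1/3},\ t\ge2t_0.
\]
\end{proposition}

\begin{proof}
\textsc{Step 1. The sources.} Write~\eqref{eq:v} as $v_t-v_{yy}=qv$, with $q:=r-g(U)/U$. For $y\ge0$, Lemma~\ref{lem:upper}, \eqref{eq:g} and~\eqref{eq:basic} give
\begin{equation}\label{eq:q}
v\le C(1+y)t^{-p},\qquad |q|\le t^{-2}e^{-y}+Ce^{-\lambda_0y}v\le Ct^{-p}e^{-\kappa y},
\end{equation}
where $\kappa:=\min\{1,\lambda_0/2\}$. Hence~\eqref{eq:Duhamel} holds with $S=qv$, and
\begin{equation}\label{eq:mu}
|\mu_s|\le Cs^{-p}\,\nu,\qquad \nu:=\delta_0+\xi(1+\xi)e^{-\kappa\xi}\dd\xi.
\end{equation}
The measure $\nu$ has finite mass and finite second moment.

\smallskip

\noindent\textsc{Step 2. The amplitude.} Let $M(t):=\int_0^\infty yv(y,t)\dd y$, which is positive for $t>t_0$. By~\eqref{eq:Duhamel}, the identity in~\eqref{eq:K1} and Fubini's theorem,
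\[
M(t)=\int_{t_0}^t\mu_s\big([0,\infty)\big)\dd s,\qquad\text{so that}\qquad M'(t)=v(0,t)+\int_0^\infty\xi\,(qv)(\xi,t)\dd\xi.
\]
Thus $|M'|\le Ct^{-p}$. Since $p>1$, $M$ has a finite limit $M_\infty$, and $M(t)=M_\infty+O(t^{1-p})$. We also have $M'\ge-Ct^{-p}M$, by~\eqref{eq:q} and $v(0,t)\ge0$. Therefore
\[
M_\infty\ge M(2t_0)\exp\Big(-C\int_{2t_0}^\infty s^{-p}\dd s\Big)>0.
\]
We set $\alpha:=M_\infty/\sqrt{4\pi}$.

\smallskip

\noindent\textsc{Step 3. The estimate.} Split the time integral in~\eqref{eq:Duhamel} at $s=t/2$. By~\eqref{eq:mu} and the inequality in~\eqref{eq:K1}, the times $s\ge t/2$ contribute $O(t^{-p})$. For $s\le t/2$ we use~\eqref{eq:K2} and~\eqref{eq:mu}. This gives
\[
\Big|v(y,t)-\frac{yM(t/2)}{\sqrt{4\pi}\,t^{3/2}}\Big|\le Ct^{-p}+\frac{Cy}{t^{5/2}}\int_{t_0}^{t/2}(s+y^2+1)s^{-p}\dd s\le C\big(t^{-p}+yt^{-\frac12-p}+y^3t^{-\frac52}\big).
\]
Replacing $M(t/2)$ by $M_\infty$ costs another $Cyt^{-\frac12-p}$. For $y\le t^{1/3}$, all these errors are $O(t^{-p})$.
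\end{proof}

\subsection{Matching with the traveling wave}

With $A$ as in~\eqref{eq:tail}, define
\[
\beta:=\frac1{\lambda_0}\log\frac\alpha A,\qquad R(t):=c_*t-\frac3{c_0}\log t+\beta,\qquad \varrho:=\rho-R(t),\qquad V(y,t):=e^{\lambda_0y}\Phi(\varrho).
\]
Then
\begin{equation}\label{eq:coordinates}
\varrho=y+\tfrac3{c_0}\log t-\beta=z-\tfrac1{c_0}\log t-\beta,\qquad e^{\lambda_0y}=\tfrac\alpha A\,t^{-3/2}e^{\lambda_0\varrho}.
\end{equation}
Hence, by~\eqref{eq:tail},
\begin{equation}\label{eq:V}
V=t^{-3/2}\big(\alpha\max\{\varrho,0\}+O(1)\big)\le Czt^{-3/2}\quad\text{in }\Omega.
\end{equation}

\begin{proposition}\label{prop:match}
There is $T>t_0$ such that $|v-V|\le Czt^{-p-\frac13}$ in $D:=\{t\ge T,\ 1\le z\le t^{1/3}\}$.
\end{proposition}

\begin{proof}
Take $T\ge\max\{2t_0,64\}$ so large that $y>0$ on the right boundary of $D$. We have
\[
V_t-V_{yy}+e^{\lambda_0y}g(\Phi(\varrho))=\frac3{c_0t}e^{\lambda_0y}\Phi'(\varrho).
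\]
Subtract this from~\eqref{eq:v}. The function $w:=v-V$ satisfies
\[
|w_t-w_{yy}+aw|\le|r|v+\frac3{2t}V\le Czt^{-5/2}\quad\text{in }D,
\]
by~\eqref{eq:slope}, \eqref{eq:basic}, Lemma~\ref{lem:upper} and~\eqref{eq:V}. Here $a$ is the mean value of $g'$ between $U$ and $\Phi(\varrho)$, so $0\le a\le C$ by~\eqref{eq:g}.

Consider the barrier
\[
B:=t^{-p}\sin\eta,\qquad\eta:=zt^{-1/3}\in(0,1].
\]
Since $\eta_t\ge-\eta/(3t)$ and $0\le\eta\cos\eta\le\sin\eta$, we have $B_t\ge-(p+\frac13)B/t\ge-2B/t$. Using $t\ge64$ and $\sin\eta\ge\eta/2$, we get
\[
B_t-B_{yy}+aB\ge\big(t^{-2/3}-2t^{-1}\big)B\ge\tfrac14zt^{-p-1}\ge\tfrac14zt^{-5/2}\quad\text{in }D.
\]
Moreover, $|w|\le CB$ on the parabolic boundary of $D$:
\begin{itemize}
\item at $z=t^{1/3}$, $B=t^{-p}\sin1$, while $|w|\le Ct^{-p}+Ct^{-3/2}\log t\le Ct^{-p}$ by Proposition~\ref{prop:edge}, \eqref{eq:coordinates} and~\eqref{eq:V};
\item at $z=1$, $B\ge\frac12t^{-p-\frac13}\ge\frac12t^{-2}$, while $|w|\le Ce^{\lambda_0y}\le Ct^{-2}$;
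\item at $t=T$, $w$ is bounded and $B$ has a positive minimum.
\end{itemize}
The maximum principle, applied to $\pm w-CB$ with $C$ large, gives $|w|\le CB\le Czt^{-p-\frac13}$ in $D$.
\end{proof}

\begin{corollary}\label{cor:ahead}
For every $L>0$,
\[
\sup_{\rho\ge R(t)-L}\big|u(\rho,t)-\Phi(\rho-R(t))\big|=O\big(t^{3\eps-\frac13}\log t\big)\to0\quad\text{as }t\to\infty.
\]
\end{corollary}

\begin{proof}
For large $t$ the region $\varrho\ge-L$ lies in $\Omega$, by~\eqref{eq:coordinates}. There $|u-U|\le Ce^{-c_*t}$ by~\eqref{eq:J}, so it suffices to estimate $|U-\Phi(\varrho)|=e^{-\lambda_0y}|v-V|$. If $z\le t^{1/3}$, Proposition~\ref{prop:match} and~\eqref{eq:coordinates} bound this quantity by
\[
Ct^{3\eps-\frac13}\big(\varrho+\beta+\tfrac1{c_0}\log t\big)e^{-\lambda_0\varrho}\le C_L\,t^{3\eps-\frac13}\log t.
\]
If $z\ge t^{1/3}$, Lemma~\ref{lem:upper} and~\eqref{eq:V} bound it by $Ct^2ze^{-\lambda_0z}$, which decays faster than any power of $t$, uniformly in this range.
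\end{proof}

\subsection{The region behind the front}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\in(0,1)$ and choose $L>0$ with $\Phi(-L)>m$. By Corollary~\ref{cor:ahead}, there is $T_1>t_0$ such that $R(t)>L$ and $u(R(t)-L,t)\ge m$ for $t\ge T_1$. Let
\[
Q:=\{t\ge T_1,\ 0\le\rho\le R(t)-L\},
\]
and let $\zeta=\zeta(t)$ solve
\[
\zeta'=(m-\zeta)f(\zeta),\qquad 0<\zeta(T_1)<\min\Big\{m,\ \min_{0\le\rho\le R(T_1)-L}u(\rho,T_1)\Big\}.
\]
Then $\zeta$ increases to $m$, and it is a subsolution of the equation in~\eqref{KPP}, since $\zeta'\le f(\zeta)$. We claim that $u\ge\zeta$ in $Q$, provided $T_1$ was taken large enough. Since $m\le\Phi(\rho-R(t))\le1$ and $u\le1$ in $Q$, the claim and Corollary~\ref{cor:ahead} imply
\[
\limsup_{t\to\infty}\ \sup_{\rho\ge0}\big|u(\rho,t)-\Phi(\rho-R(t))\big|\le1-m,
\]
and~\eqref{eq:main} follows by letting $m\to1$.

If $i=\mathfrak e$, the time sections of $Q$ are geodesic balls of $\Hd$, and the only lateral boundary is $\rho=R(t)-L$. The claim follows from the comparison principle. This proves the theorem in the elliptic case.

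If $i\in\{\mathfrak h,\mathfrak p\}$, we must also control the boundary $\rho=0$. Take $o\in\Hd$ with $\rho_i(o)=0$. At time $t_0+1$ the solution is positive and continuous, so it lies above a nonnegative, nontrivial, compactly supported function that is radial about $o$. By comparison and the elliptic case, $u(o,t)\to1$. Hence $u\ge m$ at $\rho=0$ for $t\ge T_1$, if $T_1$ is large. The claim now follows from the comparison principle for the one-dimensional equation in $Q$.
\end{proof}

Finally, since $\Phi$ is strictly decreasing, only one constant $\beta$ can satisfy~\eqref{eq:main} in the original time variable. That constant is therefore independent of $\eps$ and $t_0$, and Remark~\ref{rem:rate} follows from Corollary~\ref{cor:ahead} by taking $\eps$ small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
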